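\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\D}{\mathcal D}
\title[Relative stability of extremal K\"ahler manifolds]
{A short proof of asymptotic relative stability\\ for extremal K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Mabuchi proved that a polarized algebraic manifold with an extremal K\"ahler
metric in its polarization class is asymptotically Chow stable relative to a
torus. We give a short proof of this theorem. Estimates at a single projective
embedding are shown to make the Chow norm proper in the directions orthogonal
to the isometries. No critical metric has to be constructed, and no bounded
geometry estimate for deformed embeddings is needed.
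\end{abstract}

\maketitle

\section{Introduction}

Let $(M,L)$ be a connected polarized algebraic manifold of dimension $n$. For
$m\gg1$, put $V_m:=H^0(M,\mathcal O(L^m))$, let $M_m\subset\mathbb P^*(V_m)$ be
the image of the Kodaira embedding, and let $\hat M_m$ be its Chow form. Write
$H$ for the maximal connected linear algebraic subgroup of
$\operatorname{Aut}^0(M)$. As in \cite{M3}, we pass to a power of $L$ if needed
and lift the $H$-action to $L$. An algebraic torus $T\subset H$ then splits
$V_m$ into weight spaces $V_T(\chi)$, and $M_m$ is called {\it stable relative
to $T$} if $\hat M_m$ has a closed orbit under
$$
G_m(T)\;:=\;\prod_\chi\operatorname{SL}(V_T(\chi)).
$$
We assume throughout that the polarization class contains an extremal K\"ahler
metric $\omega_0$. Let $K$ be the identity component of the group of its
isometries in $H$, let $Z$ be the identity component of the center of $K$, and
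let $Z^{\mathbb C}\subset H$ be the complexification of $Z$. Our aim is a short
proof of the following result of Mabuchi \cite{M3}.

\medskip\noindent
{\bf Main Theorem.}\;
{\em There is an algebraic torus $T$ in $H$ such that $M_m$ is stable relative
to $T$ for all $m\gg1$. In fact, one can take $T=Z^{\mathbb C}$.}

\medskip
We regard $\mathfrak k:=\operatorname{Lie}(K)$ as a subalgebra of
$\mathfrak{sl}(V_m)$ by taking the traceless part of its action. For an
algebraic torus $T\subset Z^{\mathbb C}$, put
$$
\mathfrak t_c:=\operatorname{Lie}(T\cap Z),\qquad
\mathfrak k'_m(T):=\mathfrak k\cap\operatorname{Lie}(G_m(T)).
$$
Following \cite{M3}, we call $T$ {\it irredundant} at level $m$ if
$\mathfrak k=\mathfrak t_c+\mathfrak k'_m(T)$. Main Theorem will be obtained as
the case $T=Z^{\mathbb C}$ of

\medskip\noindent
{\bf Theorem A.}\;
{\em Let $m\gg1$, and let $T\subset Z^{\mathbb C}$ be irredundant at level $m$.
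Then $M_m$ is stable relative to $T$ if and only if $\mathfrak k'_m(T)$
annihilates $\hat M_m$.}

\medskip
This contains the direction of \cite{M3}, Theorem II, which asserts stability.
For $T=\{1\}$, it gives the stability theorems of Donaldson \cite{D} and
Mabuchi \cite{M2} for metrics of constant scalar curvature. Theorem A is in
turn reduced by linear algebra to a statement that involves no torus:

\medskip\noindent
{\bf Theorem B.}\;
{\em For $m\gg1$, the space $V_m$ has a $K$-invariant Hermitian inner product
with the following property. Let $\mathfrak s_m^\perp$ be the space of
traceless Hermitian endomorphisms $A$ of $V_m$ such that $\tr(AY)=0$ for all
$Y\in\mathfrak k$. Then the map $A\mapsto\hat M_m\cdot e^A$ is proper on
$\mathfrak s_m^\perp$.}

\medskip
The earlier proofs known to us, by Mabuchi \cite{M3}, \cite{M4}, Seyyedali
\cite{Se}, Sano and Tipler \cite{ST} and Hashimoto \cite{H}, follow the two
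stages of \cite{D}. First one builds an embedding which is relatively balanced
to high order in $1/m$. Then one looks for an exact critical point near it. The
second stage needs the Hessian estimate of Phong and Sturm \cite{PS2} on a
whole neighbourhood, so all nearby embeddings must be shown to have bounded
geometry. Automorphisms cause further work. In \cite{M3} one has to compare two
orthogonal complements and check a transversality condition at the critical
point, and this condition is still needed in the shorter proof \cite{M4}.

We keep the first stage and remove the second. The reason this is possible is
Lemma 2.6: along a one-parameter group, the second derivative of the logarithm
of the Chow norm decays at most exponentially, at a rate depending only on $n$.
This uses nothing but the distortion of the Fubini--Study metric by a linear
map. Hence, for each $m$, the Hessian has to be estimated at one embedding
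only, and properness follows at once. Since we take complements for the trace
form, the automorphisms require no additional estimate.

Several ingredients are borrowed. The approximate solution in Step 1 of
Section 3 goes back to \cite{D} and \cite{M1}, with a correction term linear in
the vector field as in \cite{M4} and \cite{Se}. Step 3 is a version of the
estimate of \cite{PS2}, in the trace-orthogonal form used in \cite{Se}. Both
are proved here in full. Lemma 2.6 is an analogue, for the Chow norm, of the
robustness inequality for Kempf--Ness functions in \cite{B}, Section 3.3. We do
not treat the convergence of balanced metrics, which \cite{D}, \cite{Se} and
\cite{ST} also establish.

\section{Notation and preliminaries}

Put $q:=1/m$. The letters $c$ and $C$ denote positive constants independent of
$m$ and of the endomorphisms considered. For functions on $M$, the symbol
$O(q^j)$ refers to every $C^r$-norm. For a K\"ahler form
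$\omega=\sqrt{-1}\,g_{j\bar k}\,dz^j\wedge d\bar z^k$, we write
$$
dV=\frac{\omega^n}{(2\pi)^n n!},\quad
S(\omega)=g^{j\bar k}R_{j\bar k},\quad
\Delta=g^{j\bar k}\partial_j\partial_{\bar k},\quad
\D u=(\nabla_{\bar j}\nabla_{\bar k}u).
$$
Normalize $\omega_0=-\sqrt{-1}\,\partial\bar\partial\log h_0$, where $h_0$ is a
$K$-invariant Hermitian metric for $L$. Potentials $\phi$ are always real and
$K$-invariant, and a subscript $\phi$ refers to the metric
$\omega_\phi:=\omega_0+\sqrt{-1}\,\partial\bar\partial\phi$. Given $\phi$, we
let $(s,s')$ be the pointwise product of sections of $L^m$ for
$(e^{-\phi}h_0)^m$, and we give $V_m$ the $K$-invariant inner product
$\langle s,s'\rangle:=\int_M(s,s')\,dV_\phi$. Apart from standard K\"ahler
geometry and elliptic theory, the only results we quote are (2.4) and (2.5)
below.

\medskip\noindent
{\em Killing potentials} (cf.\ \cite{Sz}, Chapter 4).
Let $\mathcal P$ be the space of real functions $\theta$ with $\D_0\theta=0$,
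i.e., those whose $(1,0)$-gradient $X_\theta$ for $\omega_0$ is holomorphic.
The map $\theta\mapsto\operatorname{Im}X_\theta$ identifies
$\mathcal P/\mathbb R$ with $\mathfrak k$. The function
$\theta_\phi:=\theta+X_\theta\phi$ is real, and its $(1,0)$-gradient for
$\omega_\phi$ is again $X_\theta$. Extremality means that $S_0:=S(\omega_0)$
belongs to $\mathcal P$, and the variation formula for the scalar curvature
then reads
\begin{equation*}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}
\big\{S(\omega_{\varepsilon\phi})-(S_0)_{\varepsilon\phi}\big\}
\;=\;-\,\D_0^*\D_0\phi .\tag{2.1}
\end{equation*}
In particular, the self-adjoint elliptic operator $\D_0^*\D_0$ preserves the
space of real $K$-invariant functions. Its kernel in this space is the
$K$-invariant part $\mathcal P^K$ of $\mathcal P$.

For $\theta\in\mathcal P$, the vector field $X_\theta$ lifts to the
endomorphism
$$
\hat\theta s\;:=\;\nabla_{X_\theta}s+m\,\theta_\phi\,s
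$$
of $V_m$, where $\nabla$ is the Chern connection of $(e^{-\phi}h_0)^m$. For
holomorphic sections $s$ and $s'$, we have
\begin{align*}
(\hat\theta s,s')\;&=\;X_\theta(s,s')+m\,\theta_\phi\,(s,s'),\tag{2.2}\\
\langle\hat\theta s,s'\rangle\;&=\;
\int_M(m\,\theta_\phi-\Delta_\phi\theta_\phi)\,(s,s')\,dV_\phi .\tag{2.3}
\end{align*}
The first identity holds because $\nabla_{\bar X_\theta}s'=0$. The second, due
to Tuynman \cite{T}, follows from it by the divergence theorem, and shows that
$\hat\theta$ is Hermitian. Two holomorphic lifts of a vector field differ by a
constant, so
$$
\mathfrak s_m\;:=\;\{\hat\theta\,;\ \theta\in\mathcal P\}
\;=\;\mathbb R\id\,\oplus\,\sqrt{-1}\,\mathfrak k .
$$
Thus $\mathfrak s_m^\perp$ is the orthogonal complement of $\mathfrak s_m$ in
the space of Hermitian endomorphisms, for the inner product $\tr(AB)$.

\medskip\noindent
{\em The Bergman function.}
Let $s_1,\dots,s_N$ be an orthonormal basis for $V_m$, and put
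$\rho:=\sum_\alpha|s_\alpha|^2$. By the theorem of Catlin \cite{C}, Zelditch
\cite{Ze} and Lu \cite{L} (see \cite{D}, Proposition 6), we have for every
$k\geq1$
\begin{equation*}
q^n\rho\;=\;1+\frac q2\,S(\omega_\phi)+\sum_{j=2}^kq^j\,p_j(\omega_\phi)
+O(q^{k+1}).\tag{2.4}
\end{equation*}
Here the $p_j$ are universal polynomials in the curvature and its covariant
derivatives. The remainder is uniform when $\phi$ ranges over a bounded set in
$C^\infty$ with $\omega_\phi\geq\omega_0/2$.

\medskip\noindent
{\em The Chow norm.}
Given a Hermitian endomorphism $A$ of $V_m$, choose the orthonormal basis so
that $As_\alpha=a_\alpha s_\alpha$, and use it as homogeneous coordinates
$z_\alpha$ on $\mathbb P^*(V_m)$. Put
$$
\omega_{\FS}:=\sqrt{-1}\,\partial\bar\partial\log|z|^2,\qquad
u_A:=\frac{\sum a_\alpha|z_\alpha|^2}{|z|^2},\qquad
\xi_A:=\sum a_\alpha z_\alpha\frac{\partial}{\partial z_\alpha}.
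$$
Both $u_A$ and $\xi_A$ are linear in $A$. The holomorphic vector field $\xi_A$
is the $(1,0)$-gradient of $u_A$, and $u_{A^2}=u_A^2+|\xi_A|^2$. On a complex
submanifold of dimension $n$, we write $\xi_A^\perp$ for the normal component
of $\xi_A$, and $d\mu$ for the volume form $dV$ of $\omega_{\FS}$.

The Chow form $\hat M_m$ is a polynomial in
$(\sigma_0,\dots,\sigma_n)\in V_m^{n+1}$, of degree $\deg M_m$ in each
argument, which vanishes exactly when the $\sigma_i$ have a common zero. We let
$\operatorname{GL}(V_m)$ act on polynomials $F$ of this multidegree from the
right, by $F\cdot g:=F(g\sigma_0,\dots,g\sigma_n)$. Subgroups then have the
same orbits as for the usual left action. The polynomial
$\hat M_m\cdot e^{tA}$ is the Chow form of $M_{m,t}:=\lambda_t(M_m)$, where
$\lambda_t[z_\alpha]:=[e^{ta_\alpha}z_\alpha]$.

The Chow norm is defined by letting $\log\|F\|_{\CH}$ be the mean of $\log|F|$
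over all $(n+1)$-tuples of unit vectors. It is positive for $F\neq0$ and
bounded on bounded sets. By Zhang \cite{Zh} (see also \cite{PS1}, Theorem 5 and
Lemma 3.1), the function
$f_A(t):=\frac1{(n+1)!}\log\|\hat M_m\cdot e^{tA}\|_{\CH}$ satisfies
\begin{equation*}
\dot f_A(t)=\int_{M_{m,t}}u_A\,d\mu,\qquad
\ddot f_A(t)=2\int_{M_{m,t}}|\xi_A^\perp|^2\,d\mu .\tag{2.5}
\end{equation*}

\medskip\noindent
{\bf Lemma 2.6.}\;
{\em If $|a_\alpha|\leq1$ for all $\alpha$, then
$\ddot f_A(t)\geq e^{-4(n+1)t}\,\ddot f_A(0)$ for all $t\geq0$.}

\medskip\noindent
{\em Proof}:
The tangent vector at $[z]$ represented by $w\in\mathbb C^N$ has length
$\operatorname{dist}(w,\mathbb Cz)/|z|$. The matrix
$\operatorname{diag}(e^{ta_\alpha})$ changes distances in $\mathbb C^N$ by
factors between $e^{-t}$ and $e^t$. Hence $d\lambda_t$ multiplies lengths by at
least $e^{-2t}$, and the volume form of $M_m$ by at least $e^{-4nt}$. It also
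preserves $\xi_A$ and maps $TM_m$ onto $TM_{m,t}$. Since $|\xi_A^\perp|$ is the
distance from $\xi_A$ to the tangent space, this quantity too is multiplied by
at least $e^{-2t}$. Now apply (2.5).
\qed

\medskip
We close this section with the two reductions announced in the introduction.
Note that $\mathfrak k$ acts on the line $\mathbb C\hat M_m$ by a character,
because $K$ preserves $M_m$.

\medskip\noindent
{\em Proof of Main Theorem, assuming Theorem A}:
Let $T=Z^{\mathbb C}$, so that
$\mathfrak k=\mathfrak t_c\oplus[\mathfrak k,\mathfrak k]$. On each weight
space, $[\mathfrak k,\mathfrak k]$ acts by traceless endomorphisms, while
$\mathfrak t_c$ acts by scalars. Hence
$\mathfrak k'_m(T)=[\mathfrak k,\mathfrak k]$, and $T$ is irredundant. A
character vanishes on commutators, so $\mathfrak k'_m(T)$ annihilates
$\hat M_m$.
\qed

\medskip\noindent
{\em Proof of Theorem A, assuming Theorem B}:
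Put $G:=G_m(T)$ and $\mathfrak p':=\sqrt{-1}\,\mathfrak k'_m(T)$. If
$\mathfrak p'$ does not annihilate $\hat M_m$, then it contains a generator of
a one-parameter group in $G$ which rescales $\hat M_m$ towards $0$, and the
orbit is not closed.

Assume now that $\mathfrak p'$ annihilates $\hat M_m$, and use the inner
product of Theorem B. The weight spaces are mutually orthogonal, so we have the
polar decomposition $G=\exp(\mathfrak p)\,U$. Here $U$ is the compact group of
unitary elements of $G$, and $\mathfrak p$ is the Hermitian part of
$\operatorname{Lie}(G)$. Let $\mathfrak p''$ be the orthogonal complement of
$\mathfrak p'$ in $\mathfrak p$. Elements of $\mathfrak p$ are traceless on
each weight space, and hence are orthogonal to $\id$ and to
$\sqrt{-1}\,\mathfrak t_c$. By irredundancy,
$\mathfrak p''\subset\mathfrak s_m^\perp$.

We next use Mostow's decomposition \cite{Mo}, in a form which is quickly
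proved. Write a given point of the orbit as $\hat M_m\cdot g$, choosing
$g\in G$ so as to minimize the proper function
$\delta(g):=\tr\{(\log gg^*)^2\}$. Let $g=e^Ak$ with $A\in\mathfrak p$ and
$k\in U$. For $Y\in\mathfrak p'$, the element $e^{tY}g$ gives the same point of
the orbit. Therefore
$$
0\;=\;\frac d{dt}\Big|_{t=0}\delta(e^{tY}g)
\;=\;\tr\big\{4Ae^{-2A}(Ye^{2A}+e^{2A}Y)\big\}\;=\;8\tr(AY),
$$
i.e., $A\in\mathfrak p''$. Thus the orbit equals
$(\hat M_m\cdot\exp\mathfrak p'')\cdot U$. The set in parentheses is closed by
Theorem B, and $U$ is compact, so the orbit is closed.
\qed

\section{Proof of Theorem B}

Fix an integer $\ell>n/2+2$. We choose an inner product on $V_m$, estimate
$\dot f_A(0)$ and $\ddot f_A(0)$ for it, and then apply Lemma 2.6.

\medskip\noindent
{\em Step $1$}.
For a potential $\phi$, define $K$-invariant functions
$$
\psi:=\phi+q\log(q^n\rho),\qquad
b:=\frac{\omega_\psi^n}{q^n\rho\,\omega_\phi^n}.
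$$
On $M\cong M_m$, we then have $\omega_{\FS}=m\,\omega_\psi$ and
$d\mu=b\,\rho\,dV_\phi$. Consequently, for every Hermitian $A$,
\begin{equation*}
\int_{M_m}u_A\,d\mu\;=\;\sum_\alpha a_\alpha\int_M b\,|s_\alpha|^2\,dV_\phi .
\tag{3.1}
\end{equation*}
By (2.4), we have $\psi-\phi=O(q^2)$, and $b$ has a uniform expansion in powers
of $q$ beginning with $1-\frac q2S(\omega_\phi)$. Its coefficients are smooth
expressions in finitely many derivatives of $\phi$.

We claim that there are potentials $\phi_j$ and functions
$\theta_j\in\mathcal P^K$, independent of $m$, such that
$$
\phi:=\sum_{j=1}^{\ell-1}q^j\phi_j\qquad\text{and}\qquad
\vartheta:=S_0+\sum_{j=1}^{\ell-1}q^j\theta_j
$$
satisfy
\begin{equation*}
E\;:=\;2m(1-b)-\vartheta_\phi+q\,\Delta_\phi\vartheta_\phi\;=\;O(q^\ell).
\tag{3.2}
\end{equation*}
Indeed, $E$ expands as $S(\omega_\phi)-\vartheta_\phi$ plus terms which carry a
factor $q$. For any choice of the $\phi_j$ and $\theta_j$, Taylor's formula
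therefore expands $E$ in powers of $q$, with real $K$-invariant coefficients
and with constant term $S_0-S_0=0$. By (2.1), the coefficient of $q^j$ for
$1\leq j<\ell$ is
$$
R_j-\D_0^*\D_0\phi_j-\theta_j,
$$
where $R_j$ depends only on the $\phi_i$ and $\theta_i$ with $i<j$. Take for
$\theta_j$ the $L^2$-projection of $R_j$ to $\mathcal P^K$, and solve
$\D_0^*\D_0\phi_j=R_j-\theta_j$. Induction on $j$ proves the claim.

From now on, $m\gg1$ and $V_m$ carries the inner product defined by this
$\phi$. Then $\psi=O(q)$ and $b\geq1/2$. We fix $A\in\mathfrak s_m^\perp$ with
$\tr A^2=1$.

\medskip\noindent
{\em Step $2$}.
By (3.2), we have
$b=1-\frac{q^2}2(m\,\vartheta_\phi-\Delta_\phi\vartheta_\phi)+O(q^\ell)$.
Inserting this in (3.1) and using (2.3), we get
$$
\Big|\,\dot f_A(0)-\tr A+\frac{q^2}2\tr(A\hat\vartheta)\,\Big|
\;\leq\;Cq^\ell\sum_\alpha|a_\alpha|\;\leq\;Cq^\ell\sqrt N .
$$
Both traces vanish, and $N\leq Cm^n$. Hence
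\begin{equation*}
|\dot f_A(0)|\;\leq\;C\,q^{\ell-n/2}.\tag{3.3}
\end{equation*}

\medskip\noindent
{\em Step $3$}.
In this step we show that
\begin{equation*}
\ddot f_A(0)\;\geq\;c\,q^2.\tag{3.4}
\end{equation*}
For $\theta\in\mathcal P$, summing (2.2) over an orthonormal basis gives
$u_{\hat\theta}=m\,\theta_\phi+X_\theta\log\rho=m\,\theta_\psi$ on $M$. Since
$\psi=O(q)$, the map $\theta\mapsto\theta_\psi$ followed by the
$L^2(\omega_0)$-projection to $\mathcal P$ is close to the identity of
$\mathcal P$, and so is invertible. We can thus choose $\theta$ such that, for
$B:=A-\hat\theta$, the real function $u:=u_B|_M$ is orthogonal to $\mathcal P$
in $L^2(\omega_0)$. The field $\xi_{\hat\theta}$ is tangent to $M_m$, and $A$
is orthogonal to $\hat\theta$. Therefore
$$
\xi_B^\perp=\xi_A^\perp,\qquad \tr B^2\geq\tr A^2=1.
$$
Below, unmarked norms are those of $\omega_{\FS}$. The tangential part of
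$\xi_B$ is the $(1,0)$-gradient of $u$. So (3.1), applied to $B^2$, and
$b\geq1/2$ give
\begin{equation*}
\frac12\;\leq\;\int_{M_m}u_{B^2}\,d\mu
\;=\;\int_{M_m}\big(u^2+|\partial u|^2+|\xi_A^\perp|^2\big)\,d\mu .\tag{3.5}
\end{equation*}

For real functions orthogonal to $\mathcal P$, G\aa rding's inequality and
Rellich's lemma give the estimate $\|u\|_{W^{2,2}}\leq C\|\D_0u\|_{L^2}$ on the
fixed manifold $(M,\omega_0)$. As $|\D_\psi u-\D_0u|_{\omega_0}\leq
Cq\,|du|_{\omega_0}$, the same estimate holds for $\omega_\psi$ when $m\gg1$.
Passing to $\omega_{\FS}=m\,\omega_\psi$ multiplies $|\partial u|^2$ by $q$ and
$|\D u|^2$ by $q^2$. Hence
\begin{equation*}
\int_{M_m}\big(u^2+|\partial u|^2\big)\,d\mu
\;\leq\;Cm^2\int_{M_m}|\D u|^2\,d\mu .\tag{3.6}
\end{equation*}

Finally, let $\mathrm{II}$ be the second fundamental form of $M_m$. Because
$\xi_B$ is holomorphic, the Hessian of $u_B$ on projective space has no
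$(2,0)$-part. The formula for the Hessian of a restricted function thus reduces
to $\nabla_j\nabla_ku=\langle\mathrm{II}_{jk},\xi_B^\perp\rangle_{\FS}$. By the
Gauss equation, $|\mathrm{II}|^2=n(n+1)-q\,S(\omega_\psi)\leq C$, so
\begin{equation*}
|\D u|\;\leq\;C\,|\xi_A^\perp|.\tag{3.7}
\end{equation*}
Combining (3.5), (3.6) and (3.7), we obtain
$1\leq Cm^2\int_{M_m}|\xi_A^\perp|^2d\mu$. By (2.5), this is (3.4).

\medskip\noindent
{\em Step $4$}.
Since $\tr A^2=1$, Lemma 2.6 applies. Together with (3.3), (3.4) and
$\ell-n/2>2$, it gives
$$
\dot f_A(1)\;\geq\;\dot f_A(0)+e^{-4(n+1)}\,\ddot f_A(0)\;\geq\;c\,q^2
$$
for all $m$ beyond a bound independent of $A$. Fix such an $m$. By convexity,
$$
f_A(t)\;\geq\;f_A(0)-Cq^{\ell-n/2}+c\,q^2(t-1),\qquad t\geq1,
$$
and $f_A(0)$ does not depend on $A$. So $\|\hat M_m\cdot e^{tA}\|_{\CH}$ tends
to infinity with $t$, uniformly for $A$ in the unit sphere of
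$\mathfrak s_m^\perp$. Since the Chow norm is bounded on bounded sets, the map
in Theorem B is proper.
\qed

\medskip\noindent
{\em Remark $3.8$}.
Theorem B also yields the stronger relative stability obtained for a maximal
torus in \cite{M4} and \cite{Se}. Let $T_c$ be a maximal torus of $K$. Let
$G\subset\operatorname{SL}(V_m)$ be the connected reductive algebraic group
whose Lie algebra consists of the traceless endomorphisms that commute with
$\operatorname{Lie}(T_c)$ and are trace-orthogonal to it. If
$A\in\operatorname{Lie}(G)$ is Hermitian, then its orthogonal projection to
$\mathfrak s_m$ commutes with $T_c$. By maximality, this projection lies in
$\mathbb R\id\oplus\sqrt{-1}\operatorname{Lie}(T_c)$, and hence it vanishes.
Theorem B and the polar decomposition now show that $g\mapsto\hat M_m\cdot g$
is proper on $G$. Thus the orbit is closed and the stabilizer is finite.

\end{document}
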